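\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Act}{\mathit{Act}}
\DeclareMathOperator*{\opt}{opt}

\title{Priced Games on One-Clock Probabilistic Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Optimal control of a real-time system with random behaviour can be phrased as a
zero-sum game on a probabilistic timed automaton. Such games are decidable when
the quantity being optimised is time. For general prices they are undecidable
with two clocks, and with one clock they have been solved only for price rates
in $\{0,1\}$. We settle decidability for one clock. For \emph{turn-based} games
with arbitrary rational prices, the expected reachability-price,
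discounted-price and average-price values can all be computed exactly in
exponential time. For \emph{concurrent} games, where the player who proposes the
shorter delay moves, all three problems are undecidable; for reachability-price
this holds even if the clock is never reset. The method also confirms the
conjecture of Kwiatkowska, Norman and Trivedi that expected average-time games,
with any number of clocks, reduce to mean-payoff games on the boundary region
graph.
\end{abstract}

\section{Introduction}

A controller for a real-time system has to decide what to do and when to do it,
against an environment that makes decisions of the same kind. This is modelled
by a game on a timed automaton between two players, Min and Max~\cite{AM99}.
Kwiatkowska, Norman and Trivedi~\cite{KNT10} added probabilistic transitions.
They solved turn-based games in which Min minimises the expected time to a
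target, or the expected discounted time, by reducing them to a finite game, the
boundary region graph. With Forejt~\cite{FKNT16} they solved concurrent
reachability-time games as well.

Time is only one of the resources that a controller spends. Energy or money is
consumed at a rate that depends on the location, and for a system that runs
forever the relevant quantity is a long-run average. With such \emph{prices},
reachability games are undecidable for two clocks even without
probabilities~\cite{GOVW}. This leaves the case of one clock, which is the
subject of this paper.

\paragraph{Contributions.}
We prove that turn-based games on one-clock probabilistic timed automata are
determined and exactly solvable in exponential time, for the expected
reachability-price, discounted-price and average-price objectives
(Theorem~\ref{thm:main}). Prices may have either sign, numbers are written in
binary, and we assume neither non-Zenoness nor termination. The key step bounds
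the number of affine pieces of the value function. It compares that function
with the value of a game in which some locations may not wait, and shows that
the distance between the two is piecewise convex in the clock.

We then prove that all three problems are undecidable in the concurrent model
of~\cite{FKNT16}, again with one clock (Theorem~\ref{thm:undec}). Here a value
function can have infinitely many pieces, and we use them to run a two-counter
machine. Together with~\cite{GOVW}, these results decide, for every number of
clocks and for both models, whether expected reachability-price games are
decidable. Our treatment of averages also proves the conjecture
of~\cite{KNT10} on expected average-time games (Corollary~\ref{cor:conj}).

\paragraph{Related Work.}
The closest results assume rates in $\{0,1\}$. Under this restriction Guha and
Trivedi~\cite{GT19} solve one-clock expected reachability-price games, and Guha,
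Jurdzi\'nski, Krishna and Trivedi~\cite{GJKT16} solve non-probabilistic
one-clock average-price games. To our knowledge, average-price games with
general rates were open even without probabilities. One-player problems are
decidable for any number of clocks~\cite{JKNT09}. It is stated in~\cite{KNP19}
that integer delays preserve expected prices in turn-based games with closed
constraints; Example~\ref{ex:half} shows that this fails for general rates.

Non-probabilistic one-clock reachability-price games were solved for
non-negative prices by Bouyer, Larsen, Markey and Rasmussen~\cite{BLMR06}, and
in exponential time in~\cite{Rut11,HIM13}. They are PSPACE-hard~\cite{FIS20}.
Following~\cite{BGHLM22}, Monmege, Parreaux and Reynier~\cite{MPR25} allowed
negative prices, in time exponential in their unary encoding. From this line of
work we borrow three ideas: making locations urgent, sweeping the clock range
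from right to left, and letting Min switch between two strategies. In those
games every slope of the value comes from a single location, and a play that
repeats a reset closes a cycle. Probabilistic branching mixes slopes and couples
the resets, so different arguments are needed.

Passing from discounted to average prices is classical~\cite{LL69}; for timed
systems see~\cite{AT11}. Simulating a machine at ever smaller scales is a known
technique for piecewise linear dynamics~\cite{AM98,BBKT01}, and Gamarnik and
Katz~\cite{GK} simulate counter machines by reflected trajectories. The latches
of Section~\ref{sec:conc} are a form of the play operator of hysteresis
theory~\cite{KP89}.

\section{Preliminaries}

We write $\|\cdot\|$ for the supremum norm. A vector-valued function on an
interval \emph{has at most $N$ pieces} if the interval can be cut into at most
$N$ intervals on each of which the function is affine. \emph{Exponential} means
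bounded by $2^{p(\mathit{size})}$ for a fixed polynomial~$p$.

\subsubsection*{Finite games and fixed points.}
We use the following known facts.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item In a finite turn-based stochastic reachability game both players have pure
stationary optimal strategies~\cite{Con92}.
\item In a finite turn-based stochastic game the $\lambda$-discounted value is
$g/(1-\lambda)+O(1)$ as $\lambda\to1$, where $g$ is the mean-payoff
value~\cite{LL69}.
\item A fixed point of a monotone map from $\{0,\dots,N\}^d$ to itself can be
found by nested binary search with $(O(\log N))^d$ evaluations of the
map~\cite{DQY}.
\end{enumerate}
\end{proposition}

\subsubsection*{Constraints and regions.}
As in~\cite{KNT10,MPR25} the clock is bounded, and takes values in $[0,k]$. A
\emph{constraint} is a finite union of subintervals of $[0,k]$ with rational
endpoints, each open or closed. Let $0=k_0<\dots<k_m=k$ include all endpoints
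that occur in the input, and the initial clock value, which is rational. The
\emph{regions} are the points $\{k_j\}$ and the open intervals $(k_j,k_{j+1})$.

\section{Priced Games on Probabilistic Timed Automata}

\subsubsection*{Arenas.}
Until Section~\ref{sec:conc} all games are turn-based.

\begin{definition}[Arena]
A one-clock \emph{arena} $\T$ consists of:
\begin{itemize}
\item a finite set $L$ of locations, each owned by Min or Max, some of which are
marked \emph{final} and some \emph{urgent};
\item a finite set $\Act$ of actions;
\item constraints $\Inv(\ell)$ and $E(\ell,a)$, the invariants and guards;
\item distributions $\delta[\ell,a]$ on $\{\mathsf{keep},\mathsf{reset}\}\times L$;
\item rates $r(\ell)$ and action prices $r(\ell,a)$.
\end{itemize}
All numbers are rational and written in binary.
\end{definition}

A \emph{state} is a pair $s=(\ell,x)$ with $x\in\Inv(\ell)$, and $F$ is the set
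of states with a final location. The owner of $\ell$ chooses a \emph{move}
$m=(y,a)$ such that $y\ge x$, $[x,y]\subseteq\Inv(\ell)$ and $y\in E(\ell,a)$;
if $\ell$ is urgent then $y=x$. The price of the move is
\[
 \pi(s,m)=r(\ell)(y-x)+r(\ell,a).
\]
An outcome is then drawn from $\delta[\ell,a]$. The outcome
$(\mathsf{keep},\ell')$ leads to $(\ell',y)$, and $(\mathsf{reset},\ell')$ leads
to $(\ell',0)$. As usual we require that every state has a move and that moves
lead only to states.

We write $Pf(s,m)$ for the expectation of $f$ at the next state, and abbreviate
to $\pi$ and $Pf$ when $s$ and $m$ are clear. Put $n=|L|$,
$\rho=\max|r(\ell)|$ and $\Pi=\rho k+\max|r(\ell,a)|$, so that $|\pi|\le\Pi$.

\subsubsection*{Objectives.}
A strategy assigns a discrete distribution over moves to each finite play that
ends in a state of its player. Let $X_i$ be the state after $i$ moves, $\pi_i$
the price of the $i$th move, and $\tau$ the least $i$ with $X_i\in F$. Given an
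initial state and two strategies, Min pays Max one of the following amounts.
\begin{itemize}
\item \emph{Discounted price}, for $\lambda\in(0,1)$:
 $\E\sum_{i\ge1}\lambda^{i-1}\pi_i$.
\item \emph{Reachability price}: $\E\sum_{i=1}^{\tau}\pi_i$ if $\E\tau<\infty$,
 and $+\infty$ otherwise.
\item \emph{Average price}: $\E\limsup_{j\to\infty}\frac1j\sum_{i=1}^{j}\pi_i$.
\end{itemize}
The \emph{upper value} is the infimum over Min's strategies of the supremum over
Max's, and the \emph{lower value} takes them in the opposite order. If they
agree, the game is \emph{determined} and they are its \emph{value}.

The condition $\E\tau<\infty$ ensures that the expectation exists when prices
have both signs. For pure strategies on non-probabilistic arenas it gives the
payoff of~\cite{BLMR06,MPR25}. For non-negative prices, the value is the same if
$+\infty$ is charged only when $\Pr(\tau=\infty)>0$; see
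Section~\ref{sec:reach}.

\subsubsection*{Optimality Equations.}
Let $\opt$ mean $\inf$ at Min's locations and $\sup$ at Max's. The equation
\begin{equation}\label{eq:opt}
 V(s)=\opt_m\{\pi(s,m)+\lambda\,PV(s,m)\}
\end{equation}
has a unique bounded solution $V_\lambda$, because its right side is a
$\lambda$-contraction. By the standard argument $V_\lambda$ is the discounted
value: a player who always picks a move within $\varepsilon(1-\lambda)$ of the
optimum guarantees $V_\lambda$ up to $\varepsilon$. The contraction property
also shows that $\|V_\lambda\|\le\Pi/(1-\lambda)$ and that
$\lambda\mapsto V_\lambda$ is continuous in the supremum norm.

\section{The Refined Boundary Region Graph}\label{sec:pieces}

In the boundary region graph a player either acts at once or waits until the
boundary of a region. It is well known~\cite{BLMR06} that this is not enough
when rates differ.

\begin{example}\label{ex:half}
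Starting from $0$, Min waits at rate $1$ until some $y\le1$ and then moves to a
location of Max with rate $0$. Max either ends the game at price $1$, or enters
a location of rate $2$ from which the game ends at clock value $1$. The value is
$\min_y\{y+\max(1,2-2y)\}=3/2$, attained at $y=1/2$. Integer delays give~$2$.
\end{example}

We show that exponentially many extra boundary points always suffice.

\subsubsection*{Cutting the resets.}
For a region $\zeta$ let $L_\zeta=\{\ell\mid\zeta\subseteq\Inv(\ell)\}$ and
$A_\zeta(\ell)=\{a\mid\zeta\subseteq E(\ell,a)\}$. Fix $\lambda$ and a vector
$R\in\R^{L_{\{0\}}}$, to be read as a guess of the values after a reset. Put
\[
 Q_{\ell,a}(w)=r(\ell,a)
 +\lambda\sum_{\ell'}\delta[\ell,a](\mathsf{keep},\ell')\,w_{\ell'}
 +\lambda\sum_{\ell'}\delta[\ell,a](\mathsf{reset},\ell')\,R_{\ell'} .
\]
Let $v=v^R$ be the unique bounded solution of
\begin{equation}\label{eq:cut}
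 v_\ell(x)=\opt_{(y,a)}\{r(\ell)(y-x)+Q_{\ell,a}(v(y))\},
\end{equation}
and let $\Phi(R)=v^R(0)$. The map $\Phi$ is monotone. It is a
$\lambda$-contraction, since
$\|v^R-v^{R'}\|\le\lambda\max(\|v^R-v^{R'}\|,\|R-R'\|)$. Its fixed point is
$R=V_\lambda(\cdot,0)$, and for this $R$ we have $v_\ell(x)=V_\lambda(\ell,x)$.

Fix an open region $\zeta$. If $A_\zeta(\ell)\neq\emptyset$, let
$G_\ell(w)=\opt_{a\in A_\zeta(\ell)}Q_{\ell,a}(w)$, so that
$|G_\ell(w)-G_\ell(w')|\le\lambda\|w-w'\|$. The next lemma is proved in
Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
For every $\ell\in L_\zeta$ the following hold on $\zeta$.
\begin{enumerate}
\item The function $v_\ell$ is $\rho$-Lipschitz.
\item If $\ell$ is urgent then $v_\ell(x)=G_\ell(v(x))$.
\item If $A_\zeta(\ell)=\emptyset$ or $v_\ell(x)\ne G_\ell(v(x))$, then $v_\ell$
is affine with slope $-r(\ell)$ in a neighbourhood of $x$.
\end{enumerate}
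\end{lemma}

\begin{theorem}\label{thm:pieces}
Let $K=|\Act|^n$. For all $\lambda$ and $R$, the function $v^R$ has at most
$K^{n+1}(2n+1)^n$ pieces on each open region.
\end{theorem}

\begin{proof}
Let $U$ be the set of urgent locations in $L_\zeta$. We prove the following by
induction on $|J|$.
\begin{quote}
Let $I\subseteq\zeta$ be an open interval, and let $J\subseteq L_\zeta\setminus U$
consist of locations with $A_\zeta(\ell)\ne\emptyset$. If $v_\ell$ is affine on
$I$ for all $\ell\notin J\cup U$, then $v$ has at most
$K^{|J|+1}(2n+1)^{|J|}$ pieces on $I$.
\end{quote}
By Lemma~\ref{lem:local}(3), the theorem is the case where $I=\zeta$ and $J$ is
as large as possible.

\emph{The comparison function.}
For $x\in I$ let $z(x)$ be the unique solution of
\[
 z_\ell=G_\ell(z)\quad(\ell\in J\cup U),\qquad
 z_\ell=v_\ell(x)\quad(\ell\notin J\cup U).
\]
Choosing one action for each $\ell\in J\cup U$ turns this into a linear system
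whose unique solution is affine in $x$. That solution equals $z(x)$ exactly when
the chosen actions are optimal for it. This is a conjunction of affine
inequalities in $x$, so it holds on an interval. These intervals cover $I$ and
there are at most $K$ of them. Hence $z$ has at most $K$ pieces. Let $I'$ be the
interior of one of them, and on $I'$ put
\[
 e(x)=v(x)-z(x),\qquad\Delta(x)=\|e(x)\|.
\]

\emph{The function $\Delta$ is convex.}
Suppose that $|e_\ell(x)|=\Delta(x)>0$. Then $\ell\in J\cup U$ and
\[
 |G_\ell(v(x))-z_\ell(x)|=|G_\ell(v(x))-G_\ell(z(x))|
 \le\lambda\Delta(x)<|v_\ell(x)-z_\ell(x)|.
\]
So $v_\ell(x)\ne G_\ell(v(x))$, and Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:star}
 \ell\in J,\ \text{ and near $x$ the function $e_\ell$ is affine with slope }
 d_\ell=-r(\ell)-z_\ell' .
\end{equation}
Here $z'_\ell$ is the constant slope of $z_\ell$ on $I'$. If $J=\emptyset$, it
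follows that $\Delta=0$ and $v=z$, which is the base case.

Near a point $x$ with $\Delta(x)>0$, the function $\Delta$ is the maximum of
those $|e_\ell|$ that are largest at $x$. By~\eqref{eq:star} they are affine near
$x$. So $\Delta$ is convex on each component of $\{\Delta>0\}$, with slopes among
the numbers $\pm d_\ell$. A positive convex function cannot tend to zero at both
ends of an interval. Hence the zero set of $\Delta$ is empty or an interval, and
in the latter case $\Delta$ decreases to its left and increases to its right.
Thus $\Delta$ is convex on $I'$. It has at most $2n+1$ possible slopes, and
therefore at most $2n+1$ pieces.

\emph{Removing a location from $J$.}
Let $I''$ be the interior of a piece of $\Delta$. If $\Delta=0$ on $I''$, then
$v=z$ is affine there. Otherwise $\Delta>0$ throughout $I''$. Choose $\ell$ and a
sign $\sigma$ such that $Z=\{x\in I''\mid\sigma e_\ell(x)=\Delta(x)\}$ is not
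empty. The set $Z$ is closed in $I''$. It is also open: by~\eqref{eq:star}, near
a point of $Z$ the function $\Delta-\sigma e_\ell$ is affine and non-negative,
and it vanishes at that point. So $Z=I''$. Hence $\ell\in J$ and $v_\ell$ is
affine on $I''$, and the induction hypothesis applies to $I''$ and
$J\setminus\{\ell\}$. There are at most $K(2n+1)$ intervals $I''$, which gives
the bound.\qed
\end{proof}

\subsubsection*{Tables.}
Adding the breakpoints of $v$ to the boundary region graph gives a finite game.
A table records these points together with a solution of that game.

\begin{definition}[Table]
A \emph{table} for $(\lambda,R)$ is a finite sequence of \emph{nodes}
$(\zeta_i,x_i,w^i)$, $i=0,1,\dots$, with $w^i\in\R^{L_{\zeta_i}}$. All regions
appear, in increasing order. A region $\{b\}$ appears once, with $x_i=b$. A
region $(b,b')$ appears in a block of nodes with $b=x_j\le\dots\le x_{j'}=b'$.

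The \emph{options} of $\ell\in L_{\zeta_i}$ at node $i$ are the actions
$a\in A_{\zeta_i}(\ell)$, worth $Q_{\ell,a}(w^i)$, and \emph{waiting}, worth
$r(\ell)(x_{i+1}-x_i)+w^{i+1}_\ell$. Waiting is an option only if $\ell$ is not
urgent, node $i+1$ exists and $\ell\in L_{\zeta_{i+1}}$. For all $i$ and $\ell$ we
require:
\begin{description}
\item[(T1)] $w^i_\ell$ is the worth of a best option for the owner of $\ell$;
\item[(T2)] if $\zeta_i=\zeta_{i+1}$, then waiting is best at $i$, or some action
is best at both $i$ and $i+1$.
\end{description}
\end{definition}

A table \emph{describes} the function obtained by interpolating linearly within
each region. The next two lemmas are proved in Appendices~\ref{app:table}
and~\ref{app:sweep}.

\begin{lemma}\label{lem:table}
\begin{enumerate}
\item Every table describes $v^R$. The same holds for a sequence that satisfies
the definition from some node onwards, on the clock values that it covers.
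\item Every subdivision of the open regions into intervals on which $v^R$ is
affine gives a table. Its vectors are the values of $v^R$, with one-sided limits
at the ends of open regions.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sweep}
For rational $\lambda$ and $R$, a table, and hence $\Phi(R)$, can be computed in
time $2^{\mathrm{poly}(|\T|)}$ times a polynomial in the sizes of $\lambda$
and~$R$.
\end{lemma}

\section{Solving Expected Discounted-Price Games}

A \emph{boundary value} is one of the numbers $V_\lambda(\ell,k_j)$, or a
one-sided limit of $V_\lambda(\ell,\cdot)$ at some $k_j$. The value of the initial
state is one of them. In this section $\varepsilon=1-\lambda$. Let
$\mathcal{P}_D$ be the set of integer polynomials of degree at most $D$ whose
coefficients have absolute value at most $2^D$.

\begin{lemma}\label{lem:height}
There is a computable exponential bound $D$, independent of $\lambda$, such that
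for every $\lambda$ each boundary value equals $p(\varepsilon)/q(\varepsilon)$ for
some $p,q\in\mathcal{P}_D$ with $q(\varepsilon)\neq0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:pieces} and Lemma~\ref{lem:table}(2), $V_\lambda$ is described
by a table of exponential length with $R=w^0$. Fix its sequence of regions and
the options that witness (T1) and (T2). Regard all $x_i$ and $w^i$ as unknowns,
and substitute $w^0$ for $R$. The definition of a table becomes a system of linear
equations and non-strict inequalities. After clearing denominators, its
coefficients are integer polynomials in $\varepsilon$ of degree at most one and of
polynomial size.

The system has a solution. By Lemma~\ref{lem:table}(1), every solution satisfies
$\Phi(w^0)=w^0$ and describes $V_\lambda$. So the solutions form a bounded
polyhedron, and all of them contain the boundary values as coordinates. Apply
Cramer's rule to a vertex of this polyhedron.\qed
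\end{proof}

\begin{proposition}\label{prop:disc}
For rational $\lambda$ of size $b$, all boundary values can be computed exactly in
time $(2^{\mathrm{poly}(|\T|)}\,b)^{O(n)}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:height} bounds their denominators by a number $B$ with
$\log B=O(Db)$. Choose an integer $C\ge\Pi/\varepsilon$. Then $\Phi$ maps the cube
$[-C,C]^{L_{\{0\}}}$ to itself. Let $h$ be the reciprocal of the least integer
exceeding $2B^2/\varepsilon$. The map $R\mapsto h\lfloor\Phi(R)/h\rfloor$ is
monotone on the grid of mesh $h$ in this cube. Find a fixed point $R$ using
Proposition~\ref{prop:known}(3) and Lemma~\ref{lem:sweep}.

Since $\|\Phi(R)-R\|\le h$, the vector $R$ is within $h/\varepsilon<1/(2B^2)$ of
$V_\lambda(\cdot,0)$. Continued fractions recover $V_\lambda(\cdot,0)$ exactly, and
one more use of Lemma~\ref{lem:sweep} gives all boundary values.\qed
\end{proof}

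\begin{proposition}\label{prop:ratfun}
For $\lambda$ close enough to $1$, each boundary value is a fixed rational function
of $\lambda$. These functions can be computed in exponential time.
\end{proposition}

\begin{proof}
A non-zero integer polynomial with coefficients bounded by $H$ has no root in
$(0,1/(H+1))$. Take $H=2(D+1)4^D$. On this interval the finitely many functions
$p/q$ with $p,q\in\mathcal{P}_D$ and $q\neq0$ have no poles, and distinct ones never
meet. A boundary value is continuous in $\varepsilon$, so by
Lemma~\ref{lem:height} it equals a single $p/q$ on the whole interval.

Compute its values $t_j$ at $\varepsilon_j=1/(H+1+j)$ for $j=1,\dots,2D+1$. These
points have exponential size, so Proposition~\ref{prop:disc} takes exponential
time. By linear algebra find a non-zero pair $(\tilde p,\tilde q)$ of polynomials
of degree at most $D$ with $\tilde p(\varepsilon_j)=t_j\tilde q(\varepsilon_j)$ for
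all $j$. Then $\tilde q\neq0$, and $\tilde pq-p\tilde q$ has $2D+1$ roots. Hence
$\tilde p/\tilde q=p/q$.\qed
\end{proof}

\section{Expected Reachability-Price Games}\label{sec:reach}

The \emph{region game} has the pairs $(\ell,\zeta)$ with $\ell\in L_\zeta$ as
vertices, and a move in it names an action and the region in which the action is
taken. States with the same location and region have the same such moves. So
strategies of the region game can be followed in $\T$, with the same guarantees on
the probability of reaching $F$.

Let $W$ be the set of states from which Min can reach $F$ almost surely. By
Proposition~\ref{prop:known}(1), $W$ is a union of vertices of the region game,
computable in exponential time, and from outside $W$ Max can keep the probability
of reaching $F$ below one. The value outside $W$ is therefore $+\infty$.

In $W\setminus F$ all moves of Max stay in $W$. Min has a pure strategy $\mu_0$
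that stays in $W$ and reaches $F$ in the next $N$ moves with probability at least
$p^N$, where $N$ is the number of vertices and $p$ is the least positive
probability in $\T$. Under $\mu_0$ we have $\E\tau\le Np^{-N}$. Put
$M=1+\Pi Np^{-N}$. Then $\mu_0$ costs at most $M-1$ from every state of $W$.

Define an arena $\T'$ as follows. Restrict the invariants to $W$, and restrict each
guard to the clock values at which all outcomes lie in $W$. Make each final
location urgent, with a single action of price $-M$ leading to a sink in which all
prices are zero.

A move of $\T$ from $W\setminus F$ whose outcomes lie in $W$ is still a move of
$\T'$, because the states passed while waiting lie in $W$. Indeed, at a location of
Min they offer the same move, and at a location of Max they offer only moves that
he already had. Let $V'_\lambda$ be the discounted value of $\T'$.

\begin{theorem}\label{thm:reach}
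The reachability-price game is determined. Its value at $s\in W$ is
$M+\lim_{\lambda\to1}V'_\lambda(s)$, which may be $-\infty$.
\end{theorem}

\begin{proof}
\emph{Upper value.}
Fix $\lambda$. Put $f=\lambda V'_\lambda$ and $\eta=(1-\lambda)/2$, and choose an
integer $j\ge\|f\|/\eta$. Let $\xi$ be the first $i$ such that $X_i\in F$, or
$V'_\lambda(X_i)>-1$, or $i=j$. Before time $\xi$, Min plays moves of $\T'$ with
$\pi+Pf\le V'_\lambda(X_i)+\eta$. All moves of Max satisfy this inequality too.
Before time $\xi$ we have $V'_\lambda(X_i)\le-1$, and so
$V'_\lambda(X_i)\le f(X_i)-2\eta$. Hence $\pi+Pf\le f(X_i)-\eta$, and summing gives
\[
 \E\Bigl[\sum_{i=1}^{\xi}\pi_i+f(X_\xi)+\eta\xi\Bigr]\le f(s).
\]
From time $\xi$, Min plays $\mu_0$. The expected remaining price is at most
$M+f(X_\xi)+\eta\xi$ in each of the three cases. If $X_\xi\in F$, it is $0$ and
$f(X_\xi)=-\lambda M$. Otherwise it is at most $M-1$, and either $f(X_\xi)>-1$ or
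$\eta\xi\ge\|f\|$. So the upper value is at most $M+\lambda V'_\lambda(s)$, for
every $\lambda$.

\emph{Lower value.}
The strategy $\mu_0$ shows that $V'_\lambda\le M$. By Lemma~\ref{lem:local}(1) and
the Arzel\`a--Ascoli theorem, every sequence $\lambda\to1$ has a subsequence along
which $V'_\lambda$ converges uniformly on each vertex of the region game, either to
a bounded function or to $-\infty$. Call the limit $u$, and let $W'\subseteq W$ be
the set where it is finite. On $W\setminus W'$ the upper value is $-\infty$.

Pass to the limit in~\eqref{eq:opt} at a state of $W'\setminus F$. For moves with an
outcome outside $W'$, the bracket tends uniformly to $-\infty$. So Min has no such
move in $\T'$, and at states of either player $u=\opt\{\pi+Pu\}$ over the moves that
stay in $W'$. Given $\varepsilon>0$, let Max choose the $i$th move, whenever it is
his, among these moves and within $\varepsilon2^{-i}$ of the optimum. If the play
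leaves $W$, he prevents $F$ from being reached almost surely.

A strategy of Min with finite payoff against this strategy uses only moves of
$\T'$. So for $s\in W'$ and every $j$,
\[
 \E\Bigl[\sum_{i=1}^{\min(\tau,j)}\pi_i+u(X_{\min(\tau,j)})\Bigr]\ge u(s)-\varepsilon .
\]
Here $\E\tau<\infty$, $u$ is bounded on $W'$, and $u=-M$ on $F$. By dominated
convergence the payoff is at least $M+u(s)-\varepsilon$. Thus the value is $M+u$.
In particular $u$ does not depend on the subsequence.\qed
\end{proof}

Both strategies are pure. For non-negative prices the last step needs only
$\Pr(\tau<\infty)=1$, by monotone convergence. This justifies the remark that
follows the definition of the objectives.

\section{Expected Average-Price Games}

A function on states is \emph{regionally constant} if it depends only on the
location and the region. The next lemma is a variant of the gain--bias argument
of~\cite{GJKT16}. It uses only that prices are bounded and that there are finitely
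many regions and distributions. So it also applies to the arenas with several
clocks of~\cite{KNT10}.

\begin{lemma}\label{lem:avg}
Suppose that $g$ is regionally constant and that $\|V_\lambda-g/(1-\lambda)\|\le H$
along a sequence $\lambda\to1$. Then the average-price game is determined, with
value $g$. The same holds with $\liminf$ in place of $\limsup$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon\le1$ and take $\lambda$ from the sequence. Put
$h=V_\lambda-g/(1-\lambda)$ and $\kappa=\lambda/(1-\lambda)$. In each of her states
$s$, let Min use a move with $\pi+\lambda PV_\lambda\le V_\lambda(s)+\varepsilon$.
All moves of Max satisfy this too. The inequality can be rewritten as
\begin{equation}\label{eq:gb}
 \pi+\kappa\,(Pg-g(s))+\lambda Ph\le g(s)+h(s)+\varepsilon .
\end{equation}
Hence $\kappa(Pg-g(s))\le\|g\|+2H+\Pi+1$. The difference $Pg-g(s)$ takes finitely
many values. So if $\lambda$ is close enough to $1$, then $Pg\le g(s)$ for all these
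moves, and also $(1-\lambda)H\le\varepsilon$. Then $g(X_i)$ is a bounded
supermartingale, and it converges to some $g_\infty$ with $\E g_\infty\le g(X_0)$.

Put $f=h+\kappa g$. By~\eqref{eq:gb}, $\pi+Pf\le f(s)+g(s)+2\varepsilon$. Summing
along the play gives
\[
 \sum_{i=1}^{j}\pi_i\le\sum_{i=0}^{j-1}g(X_i)+2\varepsilon j+2\|f\|+Z_j ,
\]
where $Z_j$ is the sum over $i\le j$ of $f(X_i)$ minus its expectation given the
play up to and including the $i$th move. This is a martingale with bounded
increments, so $Z_j/j\to0$ almost surely. The $\limsup$ of the averages is therefore
at most $g_\infty+2\varepsilon$, and its expectation is at most
$g(X_0)+2\varepsilon$. Symmetrically, Max can keep the expected $\liminf$ at least
$g(X_0)-2\varepsilon$.\qed
\end{proof}

\begin{theorem}\label{thm:avg}
One-clock average-price games are determined, with value
$\lim_{\lambda\to1}(1-\lambda)V_\lambda$.
\end{theorem}

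\begin{proof}
For $\lambda$ near $1$, each boundary value is a rational function of $\lambda$ by
Proposition~\ref{prop:ratfun}. It is bounded by $\Pi/(1-\lambda)$, so it has the
form $g/(1-\lambda)+O(1)$. By Lemma~\ref{lem:local}(1), $V_\lambda(\ell,\cdot)$
varies by at most $\rho k$ on a region. Hence Lemma~\ref{lem:avg} applies.\qed
\end{proof}

\subsubsection*{Average time with several clocks.}
Now let $\T$ be a turn-based arena with any number of bounded clocks, in which the
price of a move is its delay. We use the reduction of~\cite{KNT10} in the form
proved in~\cite{FKNT16}: the part of the boundary region graph reachable from
$(s,[s])$ is finite, and its expected reachability-time value equals that of $s$.
Here $[s]$ is the region of $s$. Letting every transition end the game with
probability $1-\lambda$ gives the same equality for discounted values, for every
rational~$\lambda$.

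\begin{corollary}\label{cor:conj}
The expected average-time game on $\T$ is determined. Its value at $s$ is the
mean-payoff value $g(s)$ of $(s,[s])$ in the boundary region graph.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:known}(2), $V_\lambda(s)=g(s)/(1-\lambda)+O(1)$ for each
$s$, along rational $\lambda$. We show that $V_\lambda$ varies by at most $1$ on a
region. Then $g$ is regionally constant, the error term is uniform, and
Lemma~\ref{lem:avg} applies.

Let $\nu$ and $\nu'$ be valuations in one region. There is an increasing bijection
$\varphi$ of $\R$ with $\varphi(0)=0$, $\varphi(t+1)=\varphi(t)+1$, and
$\varphi(-\nu(c))=-\nu'(c)$ for each clock $c$; see~\cite{BL12} for such maps. Every
clock constraint compares the difference of two time points with an integer. So
replacing the time $t_i$ of each move by $\varphi(t_i)$ is an isomorphism from the
game started at $(\ell,\nu)$ to the game started at $(\ell,\nu')$. The discounted
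time of a play is $(1-\lambda)\sum_i\lambda^{i-1}t_i$. Since $|\varphi(t)-t|\le1$,
it changes by at most~$1$.\qed
\end{proof}

\section{Concurrent Games}\label{sec:conc}

In a \emph{concurrent arena}~\cite{FKNT16} the players own actions rather than
locations. In every state, each player who has a move proposes one, and the earlier
move is performed. Ties go to Max, although our construction works for any tie rule.
Prices and objectives are as before, and there are no urgent locations.

In a location where both players can act, the value can be held up by an action of
Max or held down by an action of Min. There is then no single comparison function
$z$ as in Theorem~\ref{thm:pieces}. We show that such a location can serve as a
memory cell.

\subsubsection*{Networks.}
\begin{definition}[Network]
A \emph{network} is a finite family of $1$-Lipschitz functions on $[0,1]$, called
\emph{signals}. It is closed under negation and contains the three \emph{sources}
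$x$, $0$ and $-x$. A \emph{mixture} is a rational linear combination of signals in
which the absolute values of the coefficients sum to at most $11/12$. Each signal
$f$ other than a source comes with two mixtures $A$ and $B$, and is one of the
following:
\begin{itemize}
\item a \emph{gate}: $f=\min(A,B)$ or $f=\max(A,B)$;
\item a \emph{latch}: $A\le f\le B$, the function $f$ is non-increasing on every
interval where $f<B$ and non-decreasing on every interval where $f>A$, and $f(1)$ is
a rational number with $|f(1)|\le11/12$.
\end{itemize}
\end{definition}

The negation of a gate is a gate, and the negation of a latch is a latch. So closure
under negation can be left implicit.

Given a network and an output mixture $O$, we build a concurrent arena. It has one
location for each signal, an initial location $\ell_0$, and a final location in which
all prices are zero. All invariants are $[0,1]$ and the clock is never reset.

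An action \emph{leads to a mixture} if each term $\alpha f$ contributes probability
$|\alpha|$ of moving to the location of $\mathrm{sign}(\alpha)f$, and the remaining
probability goes to the source $0$. Actions are unguarded and have price zero unless
stated otherwise.
\begin{itemize}
\item The source $\sigma x$, for $\sigma\in\{-1,0,1\}$, has rate $-\sigma$. Its only
action belongs to Max, has guard $x=1$ and price $\sigma$, and leads to the final
location.
\item A $\min$ gate has rate $1$ and two actions of Min, leading to $A$ and $B$. A
$\max$ gate has rate $-1$ and two such actions of Max.
\item A latch has rate $0$. Max has an action leading to $A$, and Min has one leading
to $B$. Each player also has a \emph{finishing} action, with guard $x=1$, leading to
the mixture $f(1)\cdot x$.
\item The location $\ell_0$ has rate $0$ and one action of Max, leading to $O$.
\end{itemize}
From a gate, a latch or $\ell_0$, the next location is a source with probability at
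least $1/12$. So $\E\tau$ is bounded uniformly over all strategies.

\begin{lemma}\label{lem:network}
The reachability-price game on this arena is determined. Its value at $(f,x)$ is
$f(x)$, and its value at $(\ell_0,x)$ is $\max_{y\ge x}O(y)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the claimed value, with $\Psi=0$ on $F$. We show that in each state $s$
Min has a choice that ensures
\begin{equation}\label{eq:psi}
 \pi+P\Psi\le\Psi(s)
\end{equation}
whatever Max proposes, and that Max has a choice that ensures the reverse inequality.
Summing up to time $\tau$ then proves the lemma.

At a source, $\pi=-\sigma(1-x)+\sigma=\sigma x$. At $\ell_0$ the claim is immediate.
At a $\min$ gate, moving to $A$ at time $y$ gives $(y-x)+A(y)\ge A(x)\ge f(x)$,
because $A$ is $1$-Lipschitz. The same holds for $B$, and one of the two immediate
moves gives equality. A $\max$ gate is symmetric.

At a latch, Min proposes her action to $B$ at the first $y\ge x$ with $f(y)=B(y)$. If
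there is no such $y$, she proposes to finish at $y=1$. In both cases $f$ is
non-increasing on $[x,y]$. The move performed has price zero and occurs at some
$y'\in[x,y]$. It is Max's action to $A$, or a finishing action, or Min's action to $B$
at a point where $B=f$. In each case $P\Psi\le f(y')\le f(x)$. Max's choice is
symmetric.\qed
\end{proof}

The signals constructed below vanish at $0$ and have finitely many pieces on each
interval $[\varepsilon,1]$. For such a signal, the two monotonicity conditions of a
latch hold if $f=A$ on all decreasing pieces and $f=B$ on all increasing pieces.

\subsubsection*{An oscillator.}
Let $\theta=1/19$ and $I_i=[\theta^{i+1},\theta^i]$ for $i\ge0$. Indices of the
functions $z_j$, $u_j$, $\gamma_j$ and $W_j$ below are read modulo $6$. Put
$z_j(0)=0$, and on $I_i$ put
\[
 z_i(x)=\frac{\theta^i-10x}{36},\qquad z_{i+1}(x)=z_{i+2}(x)=-\frac x4,\qquad
 z_{j+3}=-z_j\ \text{ for all $j$}.
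\]
The function $z_i$ equals $-x/4$ at the right end of $I_i$ and $x/4$ at its left end.
So every $z_j$ is continuous and $|z_j(x)|\le x/4$. Define
\[
 u_j=\tfrac1{35}\,(27z_j+18z_{j-1}+12z_{j-2}).
\]
From $z_{j-3}=-z_j$ we get $u_j-\tfrac23u_{j-1}=z_j$. On $I_i$ the slopes of $u_i$,
$u_{i+1}$ and $u_{i+2}$ are
\[
 \frac{-30+18+12}{140}=0,\qquad
 \frac{-27-20+12}{140}=-\frac14,\qquad
 \frac{-27-18-40/3}{140}=-\frac5{12},
\]
and $u_{j+3}=-u_j$. Thus $u_j$ decreases only where $z_j=-x/4$, and increases only
where $z_j=x/4$. Therefore $u_j$ is a latch between the mixtures
$\tfrac23u_{j-1}-\tfrac14x$ and $\tfrac23u_{j-1}+\tfrac14x$. In particular, six
latches already give a value function with infinitely many pieces.

We use the oscillator through the functions
\[
 \gamma_j=\tfrac14\bigl(\tfrac14x-z_j\bigr)
 =\tfrac1{16}x-\tfrac14u_j+\tfrac16u_{j-1}\ \ge0 .
\]
On $I_i$ we have $\gamma_{i+1}(x)=x/8$ and $\gamma_i(x)=(19x-\theta^i)/144$. So
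$\gamma_i$ increases from $0$ at the left end of $I_i$ to $x/8$ at its right end.

\subsubsection*{Simulating a two-counter machine.}
\begin{proposition}\label{prop:machine}
From a two-counter machine one can compute the arena of a network with an output
mixture $O$ such that $O=0$ if the machine does not halt, and $\max O>0$ if it halts.
\end{proposition}

\begin{proof}
Encode a configuration as a vector $w$ with a coordinate $w_c$ for each counter and a
coordinate $w_q$ for each instruction. The current instruction has $w_q=1$ and the
others have $w_q=0$. For any real vector $w$, define $\Gamma(w)$ by starting from
$w_c$ in the counter coordinates and $0$ elsewhere, and making the following
additions.
\begin{itemize}
\item For ``$q$: increment $c$ and go to $q'$'', add $w_q$ to coordinates $c$ and $q'$.
\item For ``$q$: if $c=0$ go to $q'$, else decrement $c$ and go to $q''$'', let
$t=\min(w_q,w_c)$. Add $w_q-t$ to $q'$, add $t$ to $q''$, and add $-t$ to $c$.
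\item For the halting instruction $q_h$, add $w_{q_h}$ to coordinate $q_h$.
\end{itemize}
The map $\Gamma$ is positively homogeneous and sends each configuration to its
successor. Each coordinate of $\Gamma(w)$ is a linear combination of coordinates of
$w$ and of terms $\min(w_q,w_c)$. Let the integer $\Lambda\ge1$ bound the sum of the
absolute coefficients in each of these combinations. Then
$\hat\Gamma=(\theta/\Lambda)\Gamma$ is $\theta$-Lipschitz.

Let $d_0$ be $\theta/16$ times the initial configuration, whose counters are zero, and
let $d_{i+1}=\hat\Gamma(d_i)$. Then $d_i$ is a positive multiple of the $i$th
configuration and $\|d_i\|\le\theta^{i+1}/16$. Hence
\begin{equation}\label{eq:small}
 \|d_i-d_{i+6}\|\le x/8\qquad\text{for }x\in I_i .
\end{equation}

Define vector-valued functions $W_0,\dots,W_5$, vanishing at $0$, as follows. On $I_i$
put $W_{i+j}=d_{i+j}$ for $j=1,\dots,5$. Let each coordinate of $W_i(x)$ be the number
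nearest to that coordinate of $d_i$ among those within $\gamma_i(x)$ of that coordinate
of $d_{i+6}$. By~\eqref{eq:small}, $W_i=d_i$ at the right end of $I_i$. At the left end
$\gamma_i=0$, so $W_i=d_{i+6}$. Hence all $W_j$ are continuous and
$\frac{19}{144}$-Lipschitz.

We claim that each coordinate of $W_j$ is a latch between the corresponding coordinates
of
\[
 \hat\Gamma(W_{j-1})-\gamma_j\qquad\text{and}\qquad\hat\Gamma(W_{j-1})+\gamma_j .
\]
Add the gates $\min(\frac12W_{j,q},\frac12W_{j,c})$ to the network. These bounds are
then mixtures, since their absolute coefficients sum to at most
$\frac2{19}+\frac{23}{48}<\frac{11}{12}$. We check the claim on $I_i$.
\begin{itemize}
\item For $j=i$ we have $\hat\Gamma(W_{i-1})=\hat\Gamma(d_{i+5})=d_{i+6}$, so the bounds
hold by definition. On each piece, a coordinate of $W_i$ is constant, or equals the
increasing upper bound, or equals the decreasing lower bound.
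\item For $j=i+1$ the function $W_j$ is constant, and by~\eqref{eq:small}
\[
 \|d_{i+1}-\hat\Gamma(W_i(x))\|\le\|d_i-W_i(x)\|\le\|d_i-d_{i+6}\|\le x/8=\gamma_{i+1}(x).
\]
\item For $j=i+2,\dots,i+5$ the function $W_j$ is constant and equals
$\hat\Gamma(W_{j-1})$.
\end{itemize}
So we have a network. Its arena depends only on the mixtures and on the values of the
latches at $1$, all of which are computable.

Take $O=\frac12W_{0,q_h}$. If the machine does not halt, coordinate $q_h$ of every $d_i$
is zero, and so $O=0$. If it halts, that coordinate is positive for all large $i$, and
$W_0(\theta^{6i})=d_{6i}$.\qed
\end{proof}

\section{Complexity}

\begin{theorem}\label{thm:main}
Expected reachability-price, discounted-price and average-price games on turn-based
one-clock arenas are determined. At a state with a rational clock value, and for a
rational discount factor, their values are rational or infinite and can be computed in
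exponential time.
\end{theorem}

\begin{proof}
The discounted case is Proposition~\ref{prop:disc}. By Theorems~\ref{thm:reach}
and~\ref{thm:avg}, the other two values are $+\infty$ or are limits that can be read off
the rational functions of Proposition~\ref{prop:ratfun}, applied to $\T'$ and $\T$
respectively. The arena $\T'$ has polynomial size.\qed
\end{proof}

\begin{theorem}\label{thm:undec}
For concurrent one-clock arenas it is undecidable whether the expected
reachability-price value is at most $2$. This holds even if the clock is never reset,
the only guard is $x=1$, all rates and prices lie in $\{0,1,2\}$, the game is
determined, and $\E\tau$ is bounded over all strategies.

It is also undecidable whether the expected discounted-price value for $\lambda=11/12$,
or the expected average-price upper value, is at most $0$.
\end{theorem}

\begin{proof}
Halting of two-counter machines is undecidable~\cite{Min67}. By Lemma~\ref{lem:network}
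and Proposition~\ref{prop:machine}, the value $\omega=\max O\ge0$ at $(\ell_0,0)$ is
positive exactly when the machine halts.

For reachability, add $1$ to every rate and to the price of each source action. A play
from $(\ell_0,0)$ to $F$ lasts exactly one time unit and uses one source action. So the
value becomes $2+\omega$.

For discounted prices, keep the original prices and divide the coefficients of all
mixtures by $\lambda=11/12$. They still define distributions. The proof of
Lemma~\ref{lem:network} now gives~\eqref{eq:psi} and its reverse with $\lambda P\Psi$ in
place of $P\Psi$. So the discounted value is $\omega$.

For average prices, keep the original prices and probabilities, but let each source
action reset the clock and return to $\ell_0$. Then~\eqref{eq:psi} and its reverse hold
with $\omega$ added to the right side at sources. Sum them as in Lemma~\ref{lem:avg}. If
$\omega=0$, Min keeps the average at most $0$ almost surely. Any two consecutive moves
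include a source action with conditional probability at least $1/12$. So Max keeps the
average at least $\omega/24$ almost surely.\qed
\end{proof}

\section{Conclusion}

With one clock, the decidability of priced games on probabilistic timed automata depends
on how the players interact. When each location has one owner, the discounted value has
at most exponentially many pieces, uniformly in the discount factor, and all three
objectives can be solved exactly. When both players can act in a location, value
functions can carry out arbitrary computations within one time unit.

We have not proved a lower bound that matches Theorem~\ref{thm:main}; for reachability,
PSPACE-hardness follows from~\cite{FIS20}. Our undecidability proof uses probabilistic
branching and three distinct rates, and it does not settle concurrent one-clock games
that lack either feature.

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

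We treat a location $\ell$ of Max and write $r=r(\ell)$. The case of Min is symmetric.

(1) The bounded functions that are $\rho$-Lipschitz on $\zeta$ form a closed set. So it
suffices to show that the right side of~\eqref{eq:cut} preserves this property. Let $f$
have it. Then $G(y)=G_\ell(f(y))$ is $\rho$-Lipschitz on $\zeta$, which settles the case
of an urgent location.

For a non-urgent location, the moves that end beyond $\zeta$ contribute, if there are
any, an affine function of $x$ with slope $-r$. The moves that end in $\zeta$ contribute,
if there are any,
\[
 H(x)=\sup\{r(y-x)+G(y)\mid y\in\zeta,\ y\ge x\}.
\]
Let $x<x'$. The terms with $y\ge x'$ have supremum $r(x'-x)+H(x')$. A term with
$y\in[x,x']$ is at most $\rho(y-x)+G(x')+\rho(x'-y)\le H(x')+\rho(x'-x)$. Hence
$|H(x)-H(x')|\le\rho(x'-x)$. The maximum of the two contributions is $\rho$-Lipschitz as
well.

(2) This is~\eqref{eq:cut} for an urgent location.

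(3) If $A_\zeta(\ell)=\emptyset$, only the affine contribution is present. Otherwise
$\ell$ is not urgent, by (2). Put $\psi(y)=ry+v_\ell(y)$ and $\phi(y)=ry+G_\ell(v(y))$.
For $y<y'$ in $\zeta$, equation~\eqref{eq:cut} gives
$\psi(y)=\max\{\sup_{[y,y']}\phi,\ \psi(y')\}$. By assumption $\phi(x)<\psi(x)$. By
continuity, $\sup\phi<\inf\psi$ on a neighbourhood of $x$. So $\psi$ is constant
there.\qed

\section{Proof of Lemma~\ref{lem:table}}\label{app:table}

Again let $\ell$ belong to Max and write $r=r(\ell)$.

(1) Suppose that two consecutive nodes of a block have $x_i=x_{i+1}$. Then (T2) gives
$\|w^i-w^{i+1}\|\le\lambda\|w^i-w^{i+1}\|$, so $w^i=w^{i+1}$. Hence the interpolation $f$
is well defined. We show that it satisfies~\eqref{eq:cut}.

By (T1) and linearity, $f_\ell(y)\ge Q_{\ell,a}(f(y))$ whenever $a$ is enabled at $y$. If
$\ell$ is not urgent, (T1) also shows that $ry+f_\ell(y)$ is non-increasing on each
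interval contained in $\Inv(\ell)$. So no move from $(\ell,x)$ is worth more than
$f_\ell(x)$.

For the converse, first let $x$ lie in an open region, between nodes $i$ and $i+1$. If
some action is best at both nodes, taking it at once is worth $f_\ell(x)$. Otherwise
waiting is best at $i$, and we pass to node $i+1$. If instead $\{x\}$ is a region, we
start at its node. In both cases, keep passing to the next node as long as waiting is
best. The quantity $rx_j+w^j_\ell$ stays equal to $rx+f_\ell(x)$. We stop at a node $j$
where an action is best. Taking that action at $x_j$, or within $\zeta_j$ arbitrarily
close to $x_j$, is a move from $(\ell,x)$ whose worth is arbitrarily close to
$f_\ell(x)$.

So $f=v^R$ by uniqueness. For fixed $R$, equation~\eqref{eq:cut} at $x$ involves only
clock values $y\ge x$. The argument therefore also applies to a final segment.

(2) Put $\psi(y)=ry+v_\ell(y)$. By~\eqref{eq:cut}, $v_\ell(y)\ge Q_{\ell,a}(v(y))$ for
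every enabled action, and $\psi$ is non-increasing wherever $\ell$ can wait. By continuity
within regions, no option at node $i$ is worth more than $w^i_\ell$.

Suppose that $\zeta_i=\zeta_{i+1}$, so that $\psi$ is affine between the two nodes. If
$\ell$ is not urgent and $\psi$ is constant there, waiting is best. Otherwise
Lemma~\ref{lem:local} gives $v_\ell=G_\ell(v)$ at every point strictly between the nodes.
Some action $a$ then satisfies $v_\ell=Q_{\ell,a}(v)$ at two such points. Both sides are
affine, so this action is best at both nodes.

Now suppose that $i$ is the last node of its region. Split the moves in~\eqref{eq:cut}
into those that end in $\zeta_i$ and those that end later. If $\zeta_i$ is open, let $x$
tend to its right end. The supremum over the first group is the worth of the best action
at node $i$. The second group is non-empty exactly when waiting is an option, and its
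supremum is $w^{i+1}_\ell$. Since $x_{i+1}=x_i$, this gives (T1).\qed

\section{Proof of Lemma~\ref{lem:sweep}}\label{app:sweep}

We build the table from right to left. A \emph{profile} chooses one option for each
location, so there are at most $(|\Act|+1)^n$ profiles. Once the later nodes and $x_i$ are
fixed, requiring that $w^i_\ell$ is the worth of the chosen option for each $\ell$ gives a
linear system. It has a unique solution, since $\lambda<1$.

At the last node of a region, (T1) is a fixed-point equation for a contraction. We solve it
by trying all profiles. By Lemma~\ref{lem:table}(2), its solution is the value of $v^R$,
or its left limit if the region is open.

Inside a region $(b,b')$, suppose that we have reached a node $i+1$ with $x_{i+1}>b$.
Consider each profile whose actions are best at node $i+1$. It gives $w^i$ as an affine
function of $x_i$, and (T1) holds on a closed, possibly empty, interval of values
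$x_i\in[b,x_{i+1}]$. Choose the least such $x_i$ over all these profiles. By
Lemma~\ref{lem:table}(1), the extended sequence still describes $v^R$. By
Lemma~\ref{lem:table}(2), $x_i$ is at most the nearest breakpoint of $v^R$ to the left of
$x_{i+1}$, counting $b$ as a breakpoint. So Theorem~\ref{thm:pieces} bounds the number of
steps by an exponential.

In each step, $x_i$ is an endpoint of a region or the solution of one linear equation.
Hence $(x_i,w^i)$ is the image of $(x_{i+1},w^{i+1},R)$ under an affine map whose
coefficients have size polynomial in the sizes of $\T$ and $\lambda$. The length of a
common denominator therefore grows by a polynomial amount per step. The values themselves
are bounded by $\max(\|R\|,\Pi/(1-\lambda))$. This gives the stated running time.\qed

\end{document}
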